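\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Id}{Id}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\title[Meyer's Theorem in Nilpotent Lie Groups]{A Short Proof of Meyer's Theorem in Nilpotent Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Machado's theorem that every uniform approximate lattice in a simply connected nilpotent Lie group lies in a model set. We lift a central element of the ambient group to a central element of the Malcev completion, divide by the two one-parameter subgroups they determine, and repeat. The abelian case is not used. We then recover Machado's rigidity theorem as a corollary.
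\end{abstract}

\maketitle

\section{Introduction}

Uniform approximate lattices were introduced by Michael Bj\"orklund and Tobias Hartnick in \cite{BH} as a common generalisation of uniform lattices and of mathematical quasi-crystals. The basic examples are the \emph{model sets}, obtained by cutting a strip out of a lattice in a product $G\times H$ and projecting it to $G$. Yves Meyer had shown in \cite{Meyer} that, when $G$ is abelian, every uniform approximate lattice lies in a model set, and \cite[Problem 1]{BH} asks whether commutativity is needed. Simon Machado settled the nilpotent case with the following theorem, whose terms are explained in Section \ref{sec:def}.

\begin{Thm}[Theorem 1.1, \cite{M1}]\label{thm:main}
Let $G$ be a simply connected nilpotent Lie group and $\Lambda\subset G$ a uniform approximate lattice. There are a simply connected nilpotent Lie group $H$, a lattice $\Gamma<G\times H$ and a compact neighbourhood $W_0$ of $e$ in $H$ such that:
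\begin{enumerate}[label=(\roman*)]
\item the projection $\pi_G$ to $G$ maps $\Gamma$ isomorphically onto the subgroup $\langle\Lambda\rangle$ generated by $\Lambda$;
\item $\Lambda\subset\pi_G((G\times W_0)\cap\Gamma)$.
\end{enumerate}
The group $H$ is unique up to isomorphism, even if (i) is weakened to ask only that $\Gamma$ and $\langle\Lambda\rangle$ be isomorphic as abstract groups.
\end{Thm}

We know of three earlier routes to results of this kind, all due to Machado. The proof in \cite{M1} moves to the Lie algebra. It inverts the Baker--Campbell--Hausdorff formula, shows that $\log(\Lambda^k)$ is an approximate lattice for large $k$, and combines this with the abelian theory to obtain a rigidity theorem for homomorphisms, from which Theorem \ref{thm:main} is deduced. The proof in \cite{M2}, which covers soluble Lie groups, first describes all approximate subgroups of soluble algebraic groups up to a compact error. It intersects them with the derived subgroup and ends with Jean-Pierre Schreiber's theorem on approximate subgroups of $\RR^d$ (\cite{Schreiber}, see also \cite{Fish}). The proof in \cite{M3}, which covers amenable groups, builds a locally compact model from an invariant mean. The last two approaches are combined in \cite{M4} to treat unipotent $S$-adic groups.

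The purpose of this note is to prove Theorem \ref{thm:main} without any of these tools. Apart from textbook facts on nilpotent groups, we quote only Anatoly Malcev's classical results on lattices, which \cite{M1} also needs. The rigidity theorem, which was the main step in \cite{M1}, becomes a consequence.

\begin{Cor}[Theorem 1.3, \cite{M1}]\label{cor:rigid}
With $G$ and $\Lambda$ as above, let $f$ be a homomorphism from $\langle\Lambda\rangle$ to a simply connected nilpotent Lie group $M$. There is exactly one factorisation $f(\gamma)=\tilde f(\gamma)\rho(\gamma)$ in which $\tilde f:G\to M$ is a Lie group homomorphism, $\rho:\langle\Lambda\rangle\to M$ is a homomorphism, the images of $\tilde f$ and $\rho$ commute, and $\rho(\Lambda)$ is relatively compact.
\end{Cor}

Here is an outline of the proof. As in \cite{M1}, where the plan is credited to Schreiber, we view $\langle\Lambda\rangle$ as a lattice in its Malcev completion $N$, and we must split the natural map $\pi:N\to G$. Take a central element $z$ of $G$ and approximate its powers $z^n$ by points $x_n\in\Lambda$. Since $z$ is central, the products
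\[
x_n\gamma x_n^{-1}\quad(\gamma\in\langle\Lambda\rangle\text{ fixed})
\qquad\text{and}\qquad
x_{m+n}^{-1}x_mx_n
\]
stay bounded in $G$. By discreteness they take finitely many values, so they stay bounded in $N$ too. The first bound keeps $x_n$ near the centre of $N$, and the second then keeps $x_n$ near the powers of a single central element $\tilde z$. We divide $N$ and $G$ by the one-parameter subgroups through $\tilde z$ and $z$, and conclude by induction on $\dim G$.

The closest earlier argument is that of \cite[Section 3]{M2}. There too, a set with bounded commutators is shown to lie near the centre with the help of the adjoint representation, and one divides by a normal subgroup lying near $\Lambda$. A similar principle for quasi-homomorphisms appears in \cite{FK}. The doubling argument that produces $\tilde z$ is due to Hyers \cite{Hyers}. Our contribution is to run the induction along the centre of $G$, where relative density supplies the points $x_n$ at no cost. This removes the need to intersect $\Lambda$ with subgroups, and it replaces Schreiber's theorem by the fact that an almost additive sequence is almost linear.

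\section{Definitions}\label{sec:def}

\subsection{Uniform Approximate Lattices and Model Sets}

For a subset $X$ of a group, $X^k$ is the set of products of $k$ elements of $X$. A set or a family in a locally compact group is called \emph{bounded} if it is relatively compact. Products, inverses and continuous images of bounded sets are bounded.

\begin{Def}
A subset $\Lambda$ of a locally compact group $G$ is a \emph{uniform approximate lattice} if it is:
\begin{itemize}
\item an \emph{approximate subgroup}: $e\in\Lambda=\Lambda^{-1}$ and $\Lambda^2\subset F\Lambda$ for a finite set $F$;
\item \emph{relatively dense}: $G=\Lambda K$ for a compact set $K$;
\item \emph{uniformly discrete}: for some neighbourhood $V$ of $e$, each translate $gV$ contains at most one point of $\Lambda$.
\end{itemize}
\end{Def}

\begin{Def}
Let $G$ and $H$ be locally compact groups and $\Gamma<G\times H$ a lattice projecting injectively to $G$ and densely to $H$. If $W_0$ is a compact neighbourhood of $e$ in $H$, then $\pi_G((G\times W_0)\cap\Gamma)$ is called a \emph{model set}.
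\end{Def}

The next lemma is contained in \cite{BH}. We include the usual proof.

\begin{Lem}\label{lem:basic}
Let $\Lambda$ be a uniform approximate lattice in a connected locally compact group $G$. Then bounded subsets of $\Lambda^k$ are finite for every $k\geq1$, and $\langle\Lambda\rangle$ is finitely generated.
\end{Lem}

\begin{proof}
A bounded set is covered by finitely many translates $gV$, so it meets $\Lambda$ in a finite set. As $\Lambda^k\subset F^{k-1}\Lambda$, the first claim follows.

We may assume that $e\in K$. Let $U$ be a compact symmetric neighbourhood of $e$. Since $G$ is connected, any $\lambda\in\Lambda$ is a product $u_1\cdots u_r$ of elements of $U$. For $0\le j\le r$ write $u_1\cdots u_j=\lambda_jp_j$ with $\lambda_j\in\Lambda$ and $p_j\in K$, taking $\lambda_0=e$ and $\lambda_r=\lambda$. Then $\lambda_{j-1}^{-1}\lambda_j=p_{j-1}u_jp_j^{-1}$. So the finite set $\Lambda^2\cap KUK^{-1}$ generates $\langle\Lambda\rangle$.
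\end{proof}

\subsection{Nilpotent Lie Groups and Their Lattices}

Simply connected groups are understood to be connected. Let $N$ be a simply connected nilpotent Lie group with Lie algebra $\mathfrak n$. We use the following standard facts (see \cite[Section 1.2]{CG}). The map $\exp:\mathfrak n\to N$ is a diffeomorphism, with inverse $\log$. The centre of $N$ is $\exp\mathfrak z$, where $\mathfrak z$ is the centre of $\mathfrak n$. A central one-parameter subgroup is closed, and the quotient by it is again a simply connected nilpotent Lie group. Since $\log(g^n)=n\log g$, only the identity has bounded powers; in particular $N$ is torsion-free.

\begin{Thm}[Malcev \cite{Malcev}; Theorems 2.18, 2.11 and 2.12, \cite{Rag}]\label{thm:malcev}
\leavevmode
\begin{enumerate}
\item A finitely generated torsion-free nilpotent group is isomorphic to a uniform lattice in a simply connected nilpotent Lie group.
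\item If $\Delta$ is a lattice in $N$, then any homomorphism from $\Delta$ to a simply connected nilpotent Lie group extends uniquely to a Lie group homomorphism defined on $N$.
\item If $\Delta$ is a lattice in $N$, then $\log\Delta$ spans $\mathfrak n$.
\end{enumerate}
\end{Thm}

\section{Approximate Lattices in Nilpotent Lie Groups}

We begin by isolating the properties of $\Lambda$ that survive the induction. Discreteness is not among them, and condition (C) below takes its place.

\begin{Def}
Let $\pi:N\to G$ be a Lie group homomorphism between simply connected nilpotent Lie groups, and let $X\subset N$ satisfy $e\in X=X^{-1}$. The pair $(\pi,X)$ is \emph{admissible} if:
\begin{enumerate}[label=(\Alph*)]
\item $\log\langle X\rangle$ spans $\mathfrak n$;
\item $\pi(X)$ is relatively dense in $G$;
\item for each $k\geq1$, every subset of $X^k$ whose image under $\pi$ is bounded is itself bounded.
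\end{enumerate}
\end{Def}

\subsection{Lifting Central Elements}

\begin{Lem}\label{lem:lift}
Let $(\pi,X)$ be admissible and let $z$ be central in $G$. There are a central element $\tilde z\in N$ with $\pi(\tilde z)=z$ and points $x_n\in X$, $n\in\ZZ$, such that the sequence $\tilde z^{-n}x_n$ is bounded.
\end{Lem}

\begin{proof}
By (B) we can choose $x_n\in X$ such that $\pi(x_n)=z^ng_n$ with $(g_n)$ bounded.

Fix $\gamma\in\langle X\rangle$, say $\gamma\in X^k$. The elements $x_n\gamma x_n^{-1}$ lie in $X^{k+2}$. Since $z$ is central their images are $g_n\pi(\gamma)g_n^{-1}$, which are bounded. So by (C) the sequence $\Ad(x_n)\log\gamma=\log(x_n\gamma x_n^{-1})$ is bounded. By (A), the unipotent operators $\Ad(x_n)$ are therefore bounded, and hence so are their logarithms
\[
\ad(\log x_n)=\sum_{j=1}^{\dim N}\frac{(-1)^{j-1}}{j}\,(\Ad(x_n)-\Id)^j .
\]
The linear map $\ad$ has kernel $\mathfrak z$, so $\log x_n$ stays within bounded distance of $\mathfrak z$. Thus
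\[
x_n=\exp(c_n)\,b_n\quad\text{with $c_n\in\mathfrak z$ and $(b_n)$ bounded.}
\]

Next, the elements
\[
x_{m+n}^{-1}x_mx_n=\exp(c_m+c_n-c_{m+n})\,b_{m+n}^{-1}b_mb_n
\]
lie in $X^3$ and have bounded images $g_{m+n}^{-1}g_mg_n$. By (C) they are bounded. Fixing a norm on $\mathfrak z$, we get a constant $D$ such that
\begin{equation}\label{eq:add}
\|c_{m+n}-c_m-c_n\|\le D\qquad(m,n\in\ZZ).
\end{equation}
In particular $\|2^{-j-1}c_{2^{j+1}n}-2^{-j}c_{2^jn}\|\le2^{-j-1}D$. So $w_n:=\lim_j2^{-j}c_{2^jn}$ exists in $\mathfrak z$ and $\|c_n-w_n\|\le D$. Applying \eqref{eq:add} to $2^jm$ and $2^jn$ gives $w_{m+n}=w_m+w_n$, that is, $w_n=nw_1$.

Set $\tilde z:=\exp w_1$. Then $\tilde z^{-n}x_n=\exp(c_n-w_n)b_n$ is bounded. Its image $(\pi(\tilde z)^{-1}z)^ng_n$ is bounded as well, so $\pi(\tilde z)^{-1}z$ has bounded powers and $\pi(\tilde z)=z$.
\end{proof}

\subsection{Splitting}

\begin{Prop}\label{prop:split}
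Let $(\pi,X)$ be admissible. There are a simply connected nilpotent Lie group $H$ and a Lie group homomorphism $\tau:N\to H$ such that $(\pi,\tau):N\to G\times H$ is an isomorphism and $\tau(X)$ is bounded.
\end{Prop}

\begin{proof}
We argue by induction on $\dim G$. If $G$ is trivial then $X$ is bounded by (C), and we take $H=N$ and $\tau=\Id$.

Otherwise, pick a central element $z\neq e$ of $G$, and let $\tilde z$ and $x_n$ be given by Lemma \ref{lem:lift}. Let $\tilde Z<N$ and $Z<G$ be the central one-parameter subgroups through $\tilde z$ and $z$. Then $\pi$ maps $\tilde Z$ isomorphically onto $Z$ and induces a homomorphism $\bar\pi:N/\tilde Z\to G/Z$. Write $q:N\to N/\tilde Z$ for the quotient map.

We claim that $(\bar\pi,q(X))$ is admissible. Conditions (A) and (B) pass to quotients. To check (C), let $Y\subset X^k$ be such that $\bar\pi(q(Y))$ is bounded. Since $Z/\langle z\rangle$ is compact, we can choose an integer $n=n(y)$ for each $y\in Y$ so that the family $\pi(\tilde z^{-n}y)=z^{-n}\pi(y)$ is bounded. The elements
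\[
x_n^{-1}y=(\tilde z^{-n}x_n)^{-1}(\tilde z^{-n}y)\qquad(y\in Y)
\]
lie in $X^{k+1}$, and both factors on the right have bounded image under $\pi$. So these elements are bounded, by (C) for $(\pi,X)$. The first factor is bounded, hence so is the second. As $q(y)=q(\tilde z^{-n}y)$, the set $q(Y)$ is bounded, which proves the claim.

The induction hypothesis now provides $\bar\tau:N/\tilde Z\to H$. Put $\tau:=\bar\tau\circ q$, so that $\tau(X)$ is bounded. The homomorphism $(\pi,\tau)$ maps $\tilde Z$ isomorphically onto $Z\times\{e\}$, and it induces the isomorphism $(\bar\pi,\bar\tau):N/\tilde Z\to(G/Z)\times H$ between the quotients. It is therefore bijective, and so an isomorphism of Lie groups.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of existence]
The group $\langle\Lambda\rangle$ is nilpotent and torsion-free, and it is finitely generated by Lemma \ref{lem:basic}. By Theorem \ref{thm:malcev} there is an isomorphism $i$ from $\langle\Lambda\rangle$ onto a uniform lattice in a simply connected nilpotent Lie group $N$, and $i^{-1}$ extends to a Lie group homomorphism $\pi:N\to G$.

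Let $X:=i(\Lambda)$. The pair $(\pi,X)$ is admissible. Indeed, (A) is Part 3 of Theorem \ref{thm:malcev}, and (B) holds because $\pi(X)=\Lambda$. Condition (C) follows from Lemma \ref{lem:basic}, since $\pi$ maps $X^k$ bijectively onto $\Lambda^k$.

Take $H$ and $\tau$ from Proposition \ref{prop:split}. The isomorphism $(\pi,\tau)$ sends the lattice $i(\langle\Lambda\rangle)$ to the lattice
\[
\Gamma:=\{(\gamma,\tau(i(\gamma))):\gamma\in\langle\Lambda\rangle\}<G\times H,
\]
which satisfies (i). Any compact neighbourhood $W_0$ of $e$ containing $\tau(X)$ satisfies (ii).
\end{proof}

For uniqueness we use the Hirsch length $h$ of finitely generated nilpotent groups (see \cite[Chapter 1]{Segal}). It is additive in extensions and vanishes only on finite groups. It does not increase on passing to a subgroup, and it stays the same only if the index is finite.

\begin{proof}[Proof of uniqueness]
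Let $H'$ be a simply connected nilpotent Lie group and $\Gamma'<G\times H'$ a lattice, abstractly isomorphic to $\langle\Lambda\rangle$, with $\Lambda\subset\pi_G(\Gamma')$. The group $\Delta:=\Gamma'\cap\pi_G^{-1}(\langle\Lambda\rangle)$ projects onto $\langle\Lambda\rangle$, so
\[
h(\Gamma')\geq h(\Delta)=h(\langle\Lambda\rangle)+h(\Delta\cap\ker\pi_G)=h(\Gamma')+h(\Delta\cap\ker\pi_G).
\]
Hence $\Delta$ has finite index in $\Gamma'$, and $\Delta\cap\ker\pi_G$ is finite, so trivial. Thus $\Delta$ is a lattice in $G\times H'$, and there is an isomorphism $\Gamma\to\Delta$ compatible with the projections to $G$. By Part 2 of Theorem \ref{thm:malcev}, this map and its inverse extend to mutually inverse isomorphisms between $G\times H$ and $G\times H'$, still compatible with the projections. The kernels $H$ and $H'$ of these projections are therefore isomorphic.
\end{proof}

\begin{Rem}
Theorem \ref{thm:main}, here as in \cite{M1}, does not assert that $\Gamma$ projects densely to $H$. This can fail: for $\Lambda=\ZZ+\{0,\pm\sqrt2\}$ in $\RR$ one finds $H=\RR$ and $\Gamma=\{(m+n\sqrt2,n):m,n\in\ZZ\}$. To place $\Lambda$ in a model set as defined in Section \ref{sec:def}, replace $H$ by the closure $H_1$ of the projection of $\Gamma$, and $W_0$ by $W_0\cap H_1$. The group $\Gamma$ remains a uniform lattice in $G\times H_1$, and the set in (ii) is unchanged.
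\end{Rem}

\subsection{From Theorem \ref{thm:main} to Corollary \ref{cor:rigid}}

\begin{proof}[Proof of Corollary \ref{cor:rigid}]
For $\gamma\in\langle\Lambda\rangle$ let $(\gamma,\gamma^*)$ be the point of $\Gamma$ above $\gamma$. By Theorem \ref{thm:malcev}, the map $(\gamma,\gamma^*)\mapsto f(\gamma)$ extends to a Lie group homomorphism $\Phi:G\times H\to M$. Then $\tilde f(g):=\Phi(g,e)$ and $\rho(\gamma):=\Phi(e,\gamma^*)$ have the required properties, because $\lambda^*\in W_0$ for all $\lambda\in\Lambda$.

Given a second factorisation $f=\tilde f'\rho'$, put $\delta(g):=\tilde f'(g)^{-1}\tilde f(g)$. For $\lambda\in\Lambda$ and $p\in K$ we have
\[
\delta(\lambda p)=\tilde f'(p)^{-1}\rho'(\lambda)\rho(\lambda)^{-1}\tilde f(p),
\]
so $\delta$ is bounded on $G=\Lambda K$. The group law of $M$ is polynomial in exponential coordinates, so $\log\circ\,\delta\circ\exp$ is a bounded polynomial map and must be constant. As $\delta(e)=e$, we get $\tilde f'=\tilde f$, and then $\rho'=\rho$.
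\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} M. Bj\"orklund and T. Hartnick, \emph{Approximate lattices}, Duke Math. J. \textbf{167} (2018), 2903--2964.

\bibitem{CG} L. Corwin and F. P. Greenleaf, \emph{Representations of nilpotent Lie groups and their applications, Part I}, Cambridge University Press, 1990.

\bibitem{Fish} A. Fish, \emph{Extensions of Schreiber's theorem on discrete approximate subgroups in $\RR^d$}, J. \'Ec. polytech. Math. \textbf{6} (2019), 149--162.

\bibitem{FK} K. Fujiwara and M. Kapovich, \emph{On quasihomomorphisms with noncommutative targets}, Geom. Funct. Anal. \textbf{26} (2016), 478--519.

\bibitem{Hyers} D. H. Hyers, \emph{On the stability of the linear functional equation}, Proc. Nat. Acad. Sci. U.S.A. \textbf{27} (1941), 222--224.

\bibitem{M1} S. Machado, \emph{Approximate lattices and Meyer sets in nilpotent Lie groups}, Discrete Analysis 2020:1, 18 pp.

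\bibitem{M2} S. Machado, \emph{Infinite approximate subgroups of soluble Lie groups}, Math. Ann. \textbf{382} (2022). Section numbers refer to arXiv:1909.12151.

\bibitem{M3} S. Machado, \emph{Closed approximate subgroups: compactness, amenability and approximate lattices}, Forum Math. Sigma \textbf{13} (2025); arXiv:2011.01829.

\bibitem{M4} S. Machado, \emph{Approximate lattices and $S$-adic linear groups}, arXiv:2310.10246.

\bibitem{Malcev} A. I. Malcev, \emph{On a class of homogeneous spaces}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{13} (1949), 9--32.

\bibitem{Meyer} Y. Meyer, \emph{Algebraic numbers and harmonic analysis}, North-Holland, 1972.

\bibitem{Rag} M. S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem{Schreiber} J.-P. Schreiber, \emph{Approximations diophantiennes et probl\`emes additifs dans les groupes ab\'eliens localement compacts}, Bull. Soc. Math. France \textbf{101} (1973), 297--332.

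\bibitem{Segal} D. Segal, \emph{Polycyclic groups}, Cambridge University Press, 1983.

\end{thebibliography}

\end{document}
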